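\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hi}{H_{\mathrm{inv}}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

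\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Torsion in the homology of Hessenberg isospectral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set of real symmetric matrices with a prescribed staircase (Hessenberg) shape and a prescribed spectrum. Its integral homology is known to have no torsion for the tridiagonal shape, and only torsion of order two for the full shape. We prove that between these extremes every finite abelian group of odd order occurs as a subgroup of the homology. This happens already for simple spectrum and for block tridiagonal matrices with three diagonal blocks. The same holds for real regular semisimple Hessenberg varieties. For every shape and every spectrum we also compute the mod 2 homology, and the integral homology of the Hermitian analog, which we relate to that of the semisimple Hessenberg variety.
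\end{abstract}
\maketitle

\section{Introduction}

The QR algorithm and the Toda flow preserve the spectrum of a symmetric matrix, and they also preserve any staircase of zeros in its corners. Their natural phase spaces are therefore the sets of symmetric matrices with given spectrum and given staircase. Tridiagonal, band and block tridiagonal matrices are the familiar instances.

The integral homology of these spaces is known for the two extreme shapes. For tridiagonal matrices it is torsion free, and the Betti numbers count orderings of the spectrum by their ascents. This is due to Tomei \cite{To} for simple spectrum (see also \cite{Da}), and to Mart\'inez Torres \cite{MT} for arbitrary spectrum. For full matrices the space is a real flag manifold, and Hudson, Matszangosz and Wendt \cite{HMW} proved that all its torsion has order two. For the intermediate shapes and simple spectrum, De Mari and Pedroni \cite{DP} computed the mod 2 homology, and Ayzenberg and Buchstaber \cite{AB} treated Hermitian matrices. These results leave open how the integral homology behaves in the real case.

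In this paper we show that it is far more complicated than at either extreme. Let $h:\{1,\dots,n\}\to\{1,\dots,n\}$ be non-decreasing with $h(j)\geq j$, and let $\rH$ be the space of matrices with $X_{ij}=0$ for $i>h(j)$. For a real diagonal matrix $\Lambda$, the {\bf Hessenberg isospectral set} is
\[\cT=\{Q^T\Lambda Q\in \rH\,|\, Q\in \rO(n)\}.\]
Replacing $\rO(n)$ by $\U(n)$ or $\mathrm{Sp}(n)$ gives its Hermitian and quaternionic versions $\cT^{\C}$ and $\cT^{\mathbb H}$. A closely related space is the {\bf real Hessenberg variety}
\[\cX=\{V_1\subset\cdots\subset V_n=\R^n\,|\, \dim V_j=j,\ \Lambda V_j\subset V_{h(j)}\},\]
whose complex version we denote by $\cX^\C$. For simple spectrum $\cT$ and $\cX$ are closed manifolds, in general different, with a common finite cover \cite{DPS,AB}.

Let $\cS$ be the set of orderings $w=(w_1,\dots,w_n)$ of the multiset of eigenvalues of $\Lambda$. An {\bf $h$-ascent} of $w$ is a pair $j<i\leq h(j)$ with $w_j<w_i$, and $\asc_h(w)$ is the number of such pairs. Our first result describes the part of the tridiagonal picture that holds in general.

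\begin{theorem}\label{thm:betti} For every shape $h$ and every spectrum:
\begin{enumerate}
\item the mod 2 Poincar\'e polynomial of $\cT$ is $\sum_{w\in\cS}t^{\asc_h(w)}$;
\item the integral homology of $\cT^\C$ and of $\cT^{\mathbb H}$ is torsion free, with Poincar\'e polynomials $\sum_{w}t^{2\asc_h(w)}$ and $\sum_{w}t^{4\asc_h(w)}$, respectively;
\item if $\Lambda$ is not scalar, then $H_*(\cT;\Z)$ is torsion free if and only if $h(j)\leq j+1$ for all $j$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:betti} and the two extreme cases suggest that the torsion of $\cT$ should always have order two. Our main result says that, on the contrary, its odd torsion is arbitrary. It suffices to look at the {\bf three-block shape} $(a,2,b)$,
\begin{equation}\label{eq:shape}
X=\begin{pmatrix} *&*&0\\ *&*&*\\ 0&*&*\end{pmatrix},\qquad \text{diagonal blocks of sizes } a,\ 2,\ b,\qquad n=a+b+2.
\end{equation}

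\begin{theorem}\label{thm:torsion} Every finite abelian group of odd order is a subgroup of $H_*(\cT;\Z)$ and of $H_*(\cX;\Z)$ for some three-block shape and every simple spectrum.

More precisely, let $a\leq b$ be odd, and let $j$ be odd with $3\leq j<a/2$. For the shape $(a,2,b)$ and any simple spectrum, both $H_*(\cT;\Z)$ and $H_*(\cX;\Z)$ contain
\begin{equation}\label{eq:group}
(\Z/j)^{\ell},\qquad \ell=2^{a-2j}\binom{(a+b)/2}{a-2j}.
\end{equation}
For $\cT$ this subgroup lies in degree $a(a+3)/2-4$.
\end{theorem}

Thus $p$-torsion appears for matrices of size $4p+4$, and along $a=b$ its rank grows exponentially with the size of the matrices.

\begin{example} The symmetric $16\times16$ matrices with a fixed simple spectrum and with a $7\times 7$ corner of zeros form a closed manifold of dimension $71$. Its homology group in degree $31$ contains $(\Z/3)^{14}$.
\end{example}

The proof of Theorem \ref{thm:torsion} rests on characteristic classes attached to the gaps of the spectrum. If $Q^T\Lambda Q$ has the shape \eqref{eq:shape}, then the columns of $Q$ span an orthogonal decomposition $\R^n=A\oplus N\oplus B$ with $\Lambda A\subset A\oplus N$. For each real number $\mu$ outside the spectrum we obtain a plane
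\[N_\mu=(A\oplus N)/(\Lambda-\mu)A.\]
As a bundle, $N_\mu$ is stably isomorphic to $N$, so in the Hermitian case its Chern classes give nothing new. In the real case its Euler class jumps each time $\mu$ crosses an eigenvalue. We show that the resulting classes $f_1,\dots,f_{n-1}$, together with the Euler class $e$ of $N$, generate the relevant part of the cohomology of the manifold of decompositions, and that modulo $e$
\[f_t^2=0,\qquad 4p_1(A)=f_1f_2+f_2f_3+\cdots+f_{n-2}f_{n-1}\]
(Theorem \ref{thm:ring}). Multiplication by $4p_1(A)$ then becomes the wedge product with a symplectic form on an exterior algebra. It appears as a differential in the spectral sequence of the bundle of frames of $A$, and its cokernel has torsion of every odd order.

This cokernel is the one responsible for the torsion in the cohomology of the integer Heisenberg groups, computed by Lee and Packer \cite{LP} (see also \cite{FM}). We prove the little we need about it. Among real algebraic varieties, arbitrary odd torsion is known to occur for toric manifolds \cite{CP}, by a different mechanism. We are not aware of an earlier example of odd torsion for $\cT$, or for $\cX$ with simple spectrum.

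Finally, for simple spectrum $\cT^\C$ and $\cX^\C$ are twin manifolds \cite{AB}, and \cite[Section 5.1]{MT} asks how they are related otherwise. We show in Theorem \ref{thm:twin} that the twin relation persists for all shapes and spectra, once one of the two tori is replaced by the centralizer of $\Lambda$.

\section{Basic differential topology of the Hessenberg isospectral set}\label{sec:cells}

In this section we decompose the Hessenberg isospectral set into cells. We use the coordinates coming from the QR factorization that are used in \cite[Section 2.1]{MT}, but we restrict them to Schubert cells, where the Hessenberg condition becomes linear. Matrices have entries in $\F=\R$, $\C$ or $\mathbb H$, and $\cT^{\R}=\cT$.

Let $\K$ be the group of unitary matrices over $\F$, and let $\U$ be the group of upper triangular matrices with positive diagonal. We write the QR factorization as $g=\kappa(g)\nu(g)$, with $\kappa(g)\in\K$ and $\nu(g)\in\U$. We denote by $\cO$ the $\K$-conjugacy class of $\Lambda$, by $\Lambda_w\in\cO$ the diagonal matrix with entries $w\in\cS$, and by $\E=\{\pm1\}^n$ the group of diagonal sign matrices.

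\begin{proposition}\label{pro:cells} The set $\cT^\F$ is a disjoint union of subsets $\cT_w$, $w\in\cS$, which can be ordered so that every initial union is closed. Each $\cT_w$ is homeomorphic to the vector space of matrices supported on the positions $(i,j)$ for which $j<i$ is an $h$-ascent of $w$. The homeomorphism commutes with conjugation by $\E$.
\end{proposition}
\begin{proof}
Let $\rP_w$ be the parabolic group of invertible matrices with $g_{ij}=0$ whenever $w_i<w_j$. Then $\K_w=\K\cap\rP_w$ is the centralizer of $\Lambda_w$ in $\K$. By the Bruhat decomposition, the sets
\[C_w=\{Q^*\Lambda_wQ\,|\,Q\in\K\cap\rP_w\U\}\]
partition $\cO$ and can be ordered so that initial unions are closed. We put $\cT_w=C_w\cap\rH$.

Let $\fl_w$ be the space of matrices supported on the positions $(i,j)$ with $i>j$ and $w_i>w_j$. It is closed under products, so $\rL_w=\mathrm I+\fl_w$ is a group. The QR factorization in the Levi factor of $\rP_w$, and the factorization of its unipotent radical into lower and upper triangular parts, show that multiplication
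\[\K_w\times\rL_w\times(\rP_w\cap\U)\to\rP_w\]
is a diffeomorphism. Hence $L\mapsto\kappa(L)^*\Lambda_w\kappa(L)$ is a homeomorphism $\rL_w\to C_w$. We have
\[\kappa(L)^*\Lambda_w\kappa(L)=\nu(L)\,(L^{-1}\Lambda_wL)\,\nu(L)^{-1}.\]
Conjugation by $\U$ preserves $\rH$, so this matrix lies in $\rH$ if and only if $L^{-1}\Lambda_wL$ does.

The map $L\mapsto L^{-1}\Lambda_wL-\Lambda_w=L^{-1}[\Lambda_w,L]$ takes $\rL_w$ to $\fl_w$. Its $(i,j)$ entry is $(w_i-w_j)L_{ij}$ plus a polynomial in entries of $L$ closer to the diagonal, so it is a diffeomorphism. It identifies $\cT_w$ with $\fl_w\cap\rH$. All these maps commute with conjugation by $\E$.
\end{proof}

\section{The Betti numbers of the Hessenberg isospectral set}\label{sec:betti}

In this section we deduce Theorem \ref{thm:betti} from the cell decomposition and the action of $\E$.

\begin{proof}[Proof of Theorem \ref{thm:betti}]
The closed filtration of Proposition \ref{pro:cells} gives a spectral sequence from $\bigoplus_wH^*_c(\cT_w)$ to $H^*(\cT^\F)$. It starts with one generator of degree $\dim_\R\F\cdot\asc_h(w)$ for each $w$. For $\F=\C,\mathbb H$ all degrees are even, and (2) follows.

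Let $\F=\R$. The $2$-group $\E$ acts on the compact real algebraic set $\cT$, and its fixed points are the $|\cS|$ diagonal matrices. The Smith inequality \cite[Chapter III]{Br} gives $\dim H^*(\cT;\Z/2)\geq|\cS|$. Therefore the mod 2 spectral sequence degenerates, which is (1).

Assume that $h(j)\leq j+1$ for all $j$, the case covered by \cite{To,MT}. An element $\sigma\in\E$ acts on the generator indexed by $w$ as the product of the $\sigma_j\sigma_{j+1}$ over the $h$-ascents of $w$. This character determines the set of $h$-ascents, and thus the degree of the generator. The differentials are equivariant, so they vanish over any field of characteristic different from two. The Betti numbers are then independent of the field, and there is no torsion.

Assume now that $h(j)\geq j+2$ for some $j$. Choose $w$ such that some eigenvalue $\lambda$ appears exactly once among $w_j,w_{j+1},w_{j+2}$. The set $\cT$ contains the orbit $\cO'$ of $\Lambda_w$ under the group $\rO(3)$ of these three positions. Taking the $\lambda$-eigenline of the $3\times3$ block gives a map $\cO'\to\mathbb{RP}^2$. It is either a diffeomorphism or the projectivization of a plane bundle, so it is injective on mod 2 cohomology. The $\lambda$-eigenbundle over $\cT$ restricts to $\cO'$ as the pullback of the tautological line bundle plus a trivial bundle. Its first Stiefel--Whitney class $x$ thus satisfies $\mathrm{Sq}^1x=x^2\neq0$, and $H^2(\cT;\Z)$ has an element of order two.
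\end{proof}

\section{The cohomology of the manifold of block decompositions}\label{sec:ring}

In this section we construct the Euler classes of the spectral gaps, show that they generate a cohomology ring, and express $p_1(A)$ in terms of them.

Here and in Section \ref{sec:torsion} the entries of $\Lambda$ are $\lambda_1<\cdots<\lambda_n$, and $v_1,\dots,v_n$ is the standard basis of $\R^n$. Cohomology has coefficients in $R=\Z[1/2]$. For a space with an action of $\E$ we write $\Hi^*$ for the invariant part of its cohomology. Since $2$ is invertible in $R$, taking invariants is an exact functor.

For $a,b\geq0$ and $n=a+b+2$, the {\bf manifold of block decompositions} $\cW=\cW_{a,b}$ consists of the orthogonal decompositions
\[\R^n=A\oplus N\oplus B,\qquad \dim A=a,\quad\dim N=2,\quad\dim B=b,\qquad\Lambda A\perp B,\]
together with an orientation of $N$. We use the same letters for the three tautological bundles, and we denote by $e$ the Euler class of $N$. The group $\E$ acts on $\R^n$ commuting with $\Lambda$, and hence it acts on $\cW$. We shall use the invariant subsets
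\[F_s=\{v_s\in A\},\qquad F'_s=\{v_s\in B\}.\]
They are copies of $\cW_{a-1,b}$ and $\cW_{a,b-1}$ for the spectrum with $\lambda_s$ removed. They are empty if $a=0$ and if $b=0$, respectively.

\subsection{The Morse function}
A decomposition into coordinate subspaces is recorded by a word of length $n$ in the letters $A,N,B$, whose $s$-th letter is the summand containing $v_s$. We call a word $w$ {\bf admissible} if its two letters $N$ are adjacent. In that case we let $S(w)$ be the set of positions of the letters $A$ after $NN$, and $S'(w)$ the set of positions of the letters $B$ before $NN$. We put $d(w)=|S(w)|+|S'(w)|$.

\begin{lemma}\label{lem:morse} The space $\cW$ is a closed manifold of dimension $2(a+b)$. The $R$-module $\Hi^*(\cW)$ is free, with one generator of degree $2d(w)$ for each admissible word $w$.
\end{lemma}
\begin{proof}
Consider the manifold of flags $A\subset A\oplus N$, with the metric induced from the product of the two Grassmannians. Up to a positive constant, the flow $\exp(t\Lambda)$ is the gradient flow of
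\[\varphi=\tr\big(\Lambda(\pi_A-\pi_B)\big),\]
where $\pi$ denotes orthogonal projection. Its fixed points are the words. The tangent space at a word is the sum of the lines $\Hom(\R v_s,\R v_t)$ for which the letters at $(s,t)$ are $(A,N)$, $(N,B)$ or $(A,B)$. The flow has weight $\lambda_t-\lambda_s\neq0$ on such a line.

The space $\cW$ is a double cover of the zero set of the flow-equivariant section of $\Hom(A,\R^n/(A\oplus N))$ induced by $\Lambda$. At a word, the derivative of this section is multiplication by $\lambda_t-\lambda_s$ on the lines of type $(A,B)$, and it is zero on the others. The set of non-transverse zeros is closed, is invariant under the flow, and contains no word. Hence it is empty, and $\cW$ is a manifold of the stated dimension (cf. \cite{DPS}).

The flow preserves $\cW$, so $\varphi$ is an $\E$-invariant Morse function on $\cW$. Each word gives two critical points, one for each orientation of $N$. Their negative space is the sum of the lines of types $(A,N)$ and $(N,B)$ with $t<s$. An element $\sigma\in\E$ acts on such a line by $\sigma_s\sigma_t$.

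Let $t<t'$ be the positions of $N$ in a word. Its two critical points form an orbit of $\E$ with stabilizer $\{\sigma_t\sigma_{t'}=1\}$. The orbit contributes a copy of $R$ to the invariant cohomology of the corresponding pair of sublevel sets if the stabilizer preserves the orientation of the negative space, and it contributes nothing otherwise. If $t<s<t'$, then exactly one negative line involves $s$, and the sign change at $s$ reverses the orientation. If the word $w$ is admissible, then the negative lines are the two lines involving $s$, for each $s\in S(w)\cup S'(w)$. In this case the orientation is preserved and the index is $2d(w)$. All contributions have even degree, so the long exact sequences of the sublevel sets split.
\end{proof}

\begin{lemma}\label{lem:count} If $a\leq b$ and $d\leq b$, then $\Hi^{2d}(\cW)$ has rank $\sum_{i\leq\min(a,d)}\binom{n-1}{i}$.
\end{lemma}
\begin{proof}
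Let $P_{a,b}(q)=\sum q^{d(w)}$, the sum taken over admissible words. Cutting a word at $NN$ gives
\[\sum_{a,b}P_{a,b}(q)x^ay^b=\frac1{(1-x-qy)(1-qx-y)}=\sum_{m\geq1}\frac{(x+qy)^m-(qx+y)^m}{(1-q)(x-y)}.\]
We take $m=n-1$ and expand the numerator as $\sum_i\binom miq^i(x^{m-i}y^i-x^iy^{m-i})$. For $a\leq b$ the coefficient of $x^ay^b$ gives
\[(1-q)P_{a,b}(q)=\sum_{i\leq a}\binom{n-1}i\,(q^i-q^{n-1-i}).\]
The lemma follows because $n-1-i>b$ for $i\leq a$.
\end{proof}

\subsection{The Euler classes of the spectral gaps}
For $\mu\in\R$ we put $M_\mu=\Lambda-\mu\mathrm I$. It maps $A$ to $A\oplus N$. Wherever it is injective on $A$ we have the plane bundle
\[N_\mu=(A\oplus N)/M_\mu A.\]
We orient it as follows. Let $\alpha$ generate $\det A$ and let $\nu$ be a positive generator of $\det N$. A bivector $x$ is positive in $N_\mu$ if $M_\mu\alpha\wedge x$ is a positive multiple of $\alpha\wedge\nu$.

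Put $\lambda_0=-\infty$ and $\lambda_{n+1}=+\infty$. For $0\leq t\leq n$ the {\bf gap class}
\[f_t\in\Hi^2(\cW)\]
is the Euler class of $N_\mu$ for any $\mu\in(\lambda_t,\lambda_{t+1})$. Since $M_\mu/|\mu|\to\mp\mathrm I$ as $\mu\to\pm\infty$,
\begin{equation}\label{eq:ends} f_0=e,\qquad f_n=(-1)^ae.\end{equation}
For $1\leq s\leq n$ we define
\[\gamma_s=f_s-f_{s-1},\qquad\gamma'_s=f_s+f_{s-1}.\]

\begin{lemma}\label{lem:jump} The class $\gamma_s$ lifts to a class in $\Hi^2(\cW,\cW\setminus F_s)$ whose value on every small disk transverse to $F_s$ is $\pm2$. The same holds for $\gamma'_s$ and $F'_s$.
\end{lemma}
\begin{proof}
Outside $F_s$ the map $M_\mu$ is injective on $A$ for all $\mu\in(\lambda_{s-1},\lambda_{s+1})$. There the $N_\mu$ form a continuous family of oriented bundles, so $\gamma_s$ restricts to zero on $\cW\setminus F_s$.

For $\gamma'_s$ we use the plane bundle
\[N'_\mu=(M_\mu B)^\perp/A,\]
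which outside $F'_s$ is defined for all $\mu\in(\lambda_{s-1},\lambda_{s+1})$. Let $\beta$ generate $\det B$, and orient $\R^n$ by $\alpha\wedge\nu\wedge\beta$. We declare a bivector $x$ positive in $N'_\mu$ if $\alpha\wedge x\wedge M_\mu\beta>0$. If $\mu$ is not an eigenvalue, then the symmetric map $M_\mu$ takes $(M_\mu B)^\perp$ onto $B^\perp$ and induces an isomorphism $N'_\mu\to N_\mu$. The bivector $M_\mu x$ is positive in $N_\mu$ exactly when
\[M_\mu\alpha\wedge M_\mu x\wedge\beta=\det M_\mu\cdot\alpha\wedge x\wedge M_\mu^{-1}\beta\]
is positive. The linear form $\alpha\wedge x\wedge(\,\cdot\,)$ on $\bigwedge^b\R^n$ is a multiple of $\langle\,\cdot\,,M_\mu\beta\rangle$. Since $\langle M_\mu^{-1}\beta,M_\mu\beta\rangle=|\beta|^2>0$, this form has the same sign on $M_\mu^{-1}\beta$ and on $M_\mu\beta$. Thus the Euler classes of $N_\mu$ and $N'_\mu$ differ by the factor $\sign\det M_\mu$. This factor changes as $\mu$ crosses $\lambda_s$, so $\gamma'_s$ restricts to zero on $\cW\setminus F'_s$.

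Both classes therefore lift to the relative groups, and we average the lifts over $\E$. Up to sign, the value of the lift of $\gamma_s$ on a transverse disk is locally constant along $F_s$. The group $\E$ permutes the components of $F_s$ transitively, because $A\cdots ANNB\cdots B$ is the only word of index zero in a manifold of block decompositions. So this value is $\pm c$ for a single $c\in R$. The same applies to $\gamma'_s$.

To find $c$, take a three-dimensional coordinate subspace $V\ni v_s$. Let $\Sigma\subset\cW$ be the sphere on which $N$ runs through the oriented planes in $V$, the space $B$ is a fixed coordinate subspace, and $A$ is the sum of the line $V\cap N^\perp$ and a fixed coordinate subspace $A_0$. We identify $\Sigma$ with the unit sphere of $V$, so that $N=T\Sigma$. Then $N_\mu$ is the pullback of $T\Sigma$ by $u\mapsto M_\mu u/|M_\mu u|$, with its orientation multiplied by $\sign\det(M_\mu|_{A_0})$. Its Euler number is
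\[2\sign\det(M_\mu|_{A_0\oplus V}).\]
Hence $\gamma_s$ takes the value $\pm4$ on $\Sigma$. The sphere meets $F_s$ transversely in two points, and so $c=\pm2$.

For $\gamma'_s$ we add the line $V\cap N^\perp$ to $B$ instead. Now $A$ is a fixed coordinate subspace not containing $v_s$, and the Euler number of $N_\mu$ is $2\sign\det(M_\mu|_A)$. It does not change at $\lambda_s$. Hence $\gamma'_s$ takes the value $\pm4$ on this sphere, and we conclude in the same way.
\end{proof}

In particular, a product of classes $\gamma_s$, $\gamma'_t$ vanishes if the corresponding subsets $F_s$, $F'_t$ have empty intersection. This gives
\begin{equation}\label{eq:relations}
\gamma_s\gamma'_s=0,\qquad\quad\prod_{s\in S}\gamma_s=0\quad\text{if }|S|>a.
\end{equation}
The first relation and \eqref{eq:ends} say that $f_t^2=e^2$ for all $t$.

\begin{proposition}\label{pro:basis} For all $a,b\geq 0$ the classes
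\[u_w=\prod_{s\in S(w)}\gamma_s\prod_{s\in S'(w)}\gamma'_s,\qquad w\ \text{admissible},\]
form a basis of $\Hi^*(\cW)$. Moreover, a class in $\Hi^{2d}(\cW)$ is zero if it restricts to zero on every intersection of subsets $F_s$, $F'_t$ that is a copy of some $\cW_{a',b'}$ with $a'+b'=d$.
\end{proposition}
\begin{proof}
Let $F_w$ be the intersection of the $F_s$, $s\in S(w)$, and the $F'_s$, $s\in S'(w)$. It is a manifold of block decompositions in which $w$ becomes the word $A\cdots ANNB\cdots B$. So $\varphi|_{F_w}$ attains its minimum exactly at the two critical points of $w$.

By Lemma \ref{lem:jump}, the class $u_w$ lifts to $\Hi^*(\cW,\cW\setminus F_w)$. This lift vanishes on $\{\varphi<\varphi(w)\}$, and also on the descending disks of the other words at the level $\varphi(w)$. The negative space at $w$ is the direct sum of the normal planes to the submanifolds whose intersection is $F_w$. Hence the lift takes the value $\pm2^{d(w)}$ on the descending disks of $w$. This is a unit of $R$, so the $u_w$ project to a basis of the graded module associated to the Morse filtration. This proves the first claim.

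Let $G_w$ be the intersection of the $F_s$ over the letters $A$ before $NN$ and of the $F'_s$ over the letters $B$ after $NN$. It is a copy of $\cW_{|S(w)|,|S'(w)|}$, and $\varphi|_{G_w}$ attains its maximum exactly at the critical points of $w$. Its tangent space there is the negative space. By the argument just given, $u_w|_{G_w}$ is a non-zero element of the free module $\Hi^{2d(w)}(G_w)$.

Given a non-zero class $\sum c_wu_w$ of degree $2d$, choose $w$ with $c_w\neq0$ and $\varphi(w)$ minimal. Every other word $w'$ with $c_{w'}\neq0$ has $F_{w'}\cap G_w=\emptyset$. So the class restricts on $G_w$ to $c_wu_w|_{G_w}\neq0$.
\end{proof}

\subsection{The ring structure and the Pontryagin class}
For $I\subset\{1,\dots,n-1\}$ we write $f_I=\prod_{t\in I}f_t$.

\begin{theorem}\label{thm:ring} Let $a\leq b$.
\begin{enumerate}
\item The ring $\Hi^*(\cW)$ is generated by $e,f_1,\dots,f_{n-1}$, and $f_t^2=e^2$.
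\item It is spanned over $R$ by the monomials $e^if_I$ with $|I|\leq a$. Those with $i+|I|\leq b$ are linearly independent.
\item The first Pontryagin class of $A$ satisfies
\[4p_1(A)=\sum_{t=1}^nf_{t-1}f_t-(b-a+2)\,e^2.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Item (1) follows from Proposition \ref{pro:basis}, \eqref{eq:ends} and \eqref{eq:relations}. It implies the spanning claim of (2) in degrees up to $2a$.

The classes $e,\gamma_1,\dots,\gamma_n$ also generate the ring, and the first relation in \eqref{eq:relations} reads
\[\gamma_s^2=-2\gamma_s(e+\gamma_1+\cdots+\gamma_{s-1}).\]
Modulo $e$ this substitution lowers the sum of the indices of a monomial. So every monomial in the $\gamma_s$ is, modulo $e$, a combination of square-free monomials of the same degree. The second relation in \eqref{eq:relations} now gives $\Hi^{2d}=e\cdot\Hi^{2d-2}$ for $d>a$, and the spanning claim follows by induction. For $d\leq b$ the number of our monomials of degree $2d$ equals the rank of the free module $\Hi^{2d}(\cW)$, by Lemma \ref{lem:count}. Therefore they are a basis, and this proves (2).

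We prove (3) for all $a,b\geq0$. Let
\[q=\sum_{t=1}^nf_{t-1}f_t,\qquad\xi=q-(b-a+2)e^2-4p_1(A).\]
We mark with a bar the corresponding classes of the smaller manifolds $F_s$ and $F'_s$. On $F'_s$ the oriented bundles $N_\mu$ of $\cW$ and of $F'_s$ agree. On $F_s$ they agree up to the factor $\sign(\lambda_s-\mu)$ in the orientation. So $(f_0,\dots,f_n)$ restricts to
\begin{align*}
&(\bar f_0,\dots,\bar f_{s-1},\bar f_{s-1},\dots,\bar f_{n-1})&&\text{on }F'_s,\\
&(\bar f_0,\dots,\bar f_{s-1},-\bar f_{s-1},\dots,-\bar f_{n-1})&&\text{on }F_s.
\end{align*}
Thus $q$ restricts to $\bar q+e^2$ on $F'_s$ and to $\bar q-e^2$ on $F_s$. In both cases $\xi$ restricts to $\bar\xi$. By Proposition \ref{pro:basis} it is enough to show that $\xi=0$ when $a+b=2$, that is, when $n=4$.
\begin{itemize}
\item If $(a,b)=(0,2)$, then all $\gamma_s$ vanish. So $q=4e^2$, and $p_1(A)=0$.
\item If $(a,b)=(2,0)$, then all $\gamma'_s$ vanish. So $q=-4e^2$, and $p_1(A)=-p_1(N)=-e^2$.
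\item If $(a,b)=(1,1)$, then $p_1(A)=0$ and $\gamma_s\gamma_t=0$ for $s\neq t$. Therefore
\[8e^2-2q=\sum_s\gamma_s^2=\Big(\sum_s\gamma_s\Big)^2=(f_4-f_0)^2=4e^2,\]
and $q=2e^2$.
\end{itemize}
In the three cases $\xi=0$.
\end{proof}

\section{The torsion of the Hessenberg isospectral set}\label{sec:torsion}

In this section we prove Theorem \ref{thm:torsion}. We pass from block decompositions to orthogonal matrices by choosing frames of $N$, of $A$ and of $B$, in this order. The torsion is created in the second step, and we begin with the algebra behind it. Throughout, $a\geq3$ is odd and $b\geq a$.

\subsection{The cokernel of the symplectic form}
Let $D_m=R[f_1,\dots,f_m]/(f_t^2)$, let $D_m^d$ be the span of the monomials $f_I$ with $|I|=d$, and put
\[\omega=\sum_{t=2}^mf_{t-1}f_t,\qquad C_m=D_m^a/\omega D_m^{a-2}.\]
For $m'\geq m$, sending $f_t$ to zero for $t>m$ defines a map $C_{m'}\to C_m$.

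\begin{lemma}\label{lem:cokernel} There are finite subgroups $\Gamma_m\subset C_m$ such that $C_{m'}\to C_m$ maps $\Gamma_{m'}$ onto $\Gamma_m$. If $m=2r+1$ with $r\geq a$, and $j$ is odd with $3\leq j<a/2$, then $\Gamma_m$ contains $(\Z/j)^\ell$ with $\ell=2^{a-2j}\binom r{a-2j}$.
\end{lemma}
\begin{proof}
We identify $D_m$, as a module, with the exterior algebra on $\psi_1,\dots,\psi_m$, by sending $f_I$ to the wedge product of the $\psi_t$, $t\in I$, in increasing order. Inserting two consecutive indices into an increasing product creates no sign. Hence multiplication by $\omega$ becomes the wedge product with
\[\Omega=\sum_{t=2}^m\psi_{t-1}\wedge\psi_t.\]
The divided powers $\Omega^{(i)}=\Omega^i/i!$ have integer coefficients. Let $\Gamma_m$ be the submodule of $C_m$ generated by the classes of $\Omega^{(i)}\wedge v$, with $i\geq1$ and $v\in\bigwedge^{a-2i}$. We have
\begin{equation}\label{eq:divided} i\,\Omega^{(i)}\wedge v=\Omega\wedge\Omega^{(i-1)}\wedge v.\end{equation}
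So $\Gamma_m$ is a finitely generated torsion $R$-module, that is, a finite group of odd order. By construction $\Gamma_{m'}$ maps onto $\Gamma_m$.

Let $m=2r+1$. The vectors $x_i=\psi_{2i-1}-\psi_{2i+1}$ and $y_i=\psi_{2i}$, $1\leq i\leq r$, form with $\psi_m$ a basis in which $\Omega=\sum x_i\wedge y_i$. Over $\Q$, the wedge product with a symplectic form in dimension $2r$ is injective in degrees less than $r$. Since $r\geq a$, the wedge product with $\Omega$ is injective on $\bigwedge^{a-2}\Q^m$.

Let $v$ run through the $\ell$ monomials obtained by choosing $a-2j$ distinct indices $i$ and, for each of them, one of $x_i,y_i$. By \eqref{eq:divided}, the class of $\Omega^{(j)}\wedge v$ is killed by $j$. Assume that $\sum c_v\Omega^{(j)}\wedge v=\Omega\wedge z$, with $c_v\in\Z$ and $z\in\bigwedge^{a-2}R^m$. Injectivity and \eqref{eq:divided} give
\[z=\sum_v\frac{c_v}j\,\Omega^{(j-1)}\wedge v.\]
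Each $\Omega^{(j-1)}\wedge v$ is a non-empty sum of basis monomials with coefficients $\pm1$. Such a monomial determines $v$, as the product of its unpaired factors. Therefore $c_v/j\in R$, and since $j$ is odd it divides every $c_v$.
\end{proof}

\subsection{The frames of the first two blocks}
Let $\cZ\subset\rO(n)$ be the set of matrices $Q$ for which $Q^T\Lambda Q$ has the shape $(a,2,b)$. Keeping the first $a+2$ columns gives $\cZ'=\cZ/\rO(b)$. We define
\[\cY=\cZ'/\{\pm\mathrm I_a\},\qquad\cP=\cZ'/\rO(a).\]
The group $\E$ acts on all these spaces from the left. The space $\cP$ is the circle bundle of positive orthonormal frames of $N$ over $\cW$. Since $a$ is odd, $\cY\to\cP$ is a principal bundle with group $\rO(a)/\{\pm\mathrm I_a\}\cong\SO(a)$. Its associated vector bundle is $A\otimes\det A$, whose first Pontryagin class with coefficients in $R$ is $p_1(A)$.

We use the following theorem of Borel \cite{Bo} (see also \cite{MiT}). For $a$ odd, $H^*(\SO(a))$ is the exterior algebra over $R$ on classes $\theta_3,\theta_7,\dots,\theta_{2a-3}$. In any principal $\SO(a)$-bundle $\theta_{4i-1}$ transgresses to $p_i$. These classes are restrictions of classes of $\SO(n)$, for any $n\geq a$.

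Let $\tau$ be the involution of $\cY$ that changes the sign of the column $a+2$. We put
\[\delta=\dim\SO(a),\qquad k=2a+\delta-3=a(a+3)/2-3.\]

\begin{proposition}\label{pro:frames} The group $\Hi^k(\cY)$ contains a subgroup isomorphic to $\Gamma_{n-1}$ on which $\tau$ acts as $-1$.
\end{proposition}
\begin{proof}
The ring $\Hi^*(\cW)$ is concentrated in even degrees. By the Gysin sequence, $\Hi^{2d}(\cP)$ is the cokernel of $e:\Hi^{2d-2}(\cW)\to\Hi^{2d}(\cW)$, and $\Hi^{2d+1}(\cP)$ is the kernel of $e$ on $\Hi^{2d}(\cW)$. Theorem \ref{thm:ring} and \eqref{eq:ends} give:
\begin{enumerate}
\item[(i)] $\Hi^{2d}(\cP)=D_{n-1}^d$ for $d\leq a$, compatibly with products, and $4p_1(A)=\omega$;
\item[(ii)] $\Hi^i(\cP)=0$ for $2a<i\leq2b$.
\end{enumerate}

Consider the invariant part of the Serre spectral sequence of $\cY\to\cP$. The action of $\E$ commutes with that of the connected group $\SO(a)$, so
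\[E_2^{i,l}=\Hi^i(\cP)\otimes H^l(\SO(a)).\]
The generators $\theta_{4i-1}$ are transgressive. Hence $d_2=d_3=0$, and $d_4$ vanishes on all of them except $\theta_3$.

Let $\theta'=\theta_7\cdots\theta_{2a-3}$. The cohomology of $\SO(a)$ in degrees at least $\delta-3$ has the basis $\theta'$, $\theta_3\theta'$, in degrees $\delta-3$ and $\delta$. So the only differential that can arrive at the position $(2a,\delta-3)$ is
\[d_4:E_4^{2a-4,\delta}\to E_4^{2a,\delta-3},\qquad x\otimes\theta_3\theta'\mapsto p_1(A)x\otimes\theta'.\]
By (i) it follows that
\begin{equation}\label{eq:corner}E_\infty^{2a,\delta-3}\subset E_5^{2a,\delta-3}=C_{n-1}.\end{equation}

Assume first that $b\geq a+\delta$. By (ii), all terms with $i>2a$ in total degrees $k$ and $k+1$ vanish. Thus \eqref{eq:corner} is an equality, and $C_{n-1}$ is the step $2a$ of the Serre filtration of $\Hi^k(\cY)$. In particular it is a subgroup of $\Hi^k(\cY)$. The involution $\tau$ commutes with $\E$ and $\SO(a)$, and it reverses the orientation of $N$. It changes the sign of every $f_t$, so it acts on $C_{n-1}$ as $(-1)^a=-1$.

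For general $b\geq a$, choose $b'\geq\max(b,a+\delta)$, put $n'=a+b'+2$, and add $b'-b$ distinct eigenvalues larger than $\lambda_n$. The inclusion $\R^n\subset\R^{n'}$ maps $\cY\to\cP$ to the corresponding principal bundle for $n'$, compatibly with $\E$ and $\tau$. A gap class $f_t$ with $t<n$ restricts to $f_t$. A gap class with $t\geq n$ restricts to $f_n=-e$, which is zero on $\cP$. So on the terms $E_5^{2a,\delta-3}$ the restriction is the map $C_{n'-1}\to C_{n-1}$ of Lemma \ref{lem:cokernel}.

By the case already treated, $\Gamma_{n'-1}$ is a finite group of cohomology classes. Its restriction to $\cY$ is a finite subgroup of the step $2a$ of the filtration of $\Hi^k(\cY)$. The involution $\tau$ acts on this subgroup as $-1$, and its image in $C_{n-1}$ under \eqref{eq:corner} is $\Gamma_{n-1}$. A finite abelian group contains a copy of each of its quotients, and the proposition follows.
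\end{proof}

\subsection{The frames of the last block}
It remains to transport these classes to $\cT$ and $\cX$. As observed in \cite{AB}, they are the quotients of $\cZ$ by the free left and right actions of the sign matrices,
\[\cT=\E\backslash\cZ,\qquad\cX=\cZ/\E.\]

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Let $a\leq b$ be odd. Lemma \ref{lem:cokernel} applies with $m=n-1$ and $r=(a+b)/2$. By Proposition \ref{pro:frames}, $\Hi^k(\cY)$ contains a copy $\Gamma$ of the group \eqref{eq:group} on which $\tau$ acts as $-1$.

The pullback $H^*(\cY)\to H^*(\cZ')$ is injective because $\cZ'\to\cY$ is a double cover. The map $\cZ\cap\SO(n)\to\cZ'$ is a principal $\SO(b)$-bundle whose fibers are cosets of $\SO(b)$ in $\SO(n)$. Since $b$ is odd, $H^*(\SO(n))\to H^*(\SO(b))$ is onto, and the Leray--Hirsch theorem shows that $H^*(\cZ')\to H^*(\cZ)$ is injective. Both maps are equivariant for the left action of $\E$. Therefore
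\[\Gamma\subset\Hi^k(\cZ)=H^k(\cT;R).\]
Inverting $2$ does not change odd torsion, so $H^k(\cT;\Z)$ contains $\Gamma$. By universal coefficients so does $H_{k-1}(\cT;\Z)$.

We turn to $\cX$. The right action of $\E$ descends to $\cY$. The signs of the last $b$ columns act trivially on $\cY$. Those of the first $a$ columns act through the connected group $\SO(a)$. Those of the two middle columns act through $\rO(2)$, whose non-identity component contains $\tau$. Hence the right action of $\sigma\in\E$ on $\Gamma\subset H^k(\cZ)$ is multiplication by $\sigma_{a+1}\sigma_{a+2}$. In other words, $\Gamma$ lies in the cohomology of $\cX$ with coefficients in $R$ twisted by the line bundle $\det N$.

The manifold of complete real flags is the quotient of $\SO(n)$ by a finite subgroup, so it is orientable. By the proof of Lemma \ref{lem:morse}, $\cX$ is cut out of it transversely by a section of $\Hom(A,B)$. Since $a$ and $b$ are odd,
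\[w_1(\cX)=b\,w_1(A)+a\,w_1(B)=w_1(A)+w_1(B)=w_1(N).\]
So the twist is by the orientation system of $\cX$. Poincar\'e duality gives $\Gamma\subset H_{\dim\cX-k}(\cX;R)$, and hence $H_{\dim\cX-k}(\cX;\Z)$ contains $\Gamma$.

Finally, a finite abelian group of odd exponent $j$ embeds in $(\Z/j)^\ell$ for $\ell$ large. For fixed $j$ the number $\ell$ in \eqref{eq:group} tends to infinity with $a$.
\end{proof}

\begin{remark} Our method inverts $2$, and it does not decide whether $H_*(\cT;\Z)$ can have elements of order four. The blocks in \eqref{eq:shape} grow with $j$, and we do not know whether every odd prime occurs for shapes of a fixed bandwidth.
\end{remark}

\section{Hermitian matrices and semisimple Hessenberg varieties}\label{sec:hermitian}

We return to an arbitrary shape $h$ and an arbitrary spectrum, with multiplicities $n_1,\dots,n_c$. Let $\TT\subset\U(n)$ be the diagonal torus, which acts on $\cT^\C$ by conjugation. Let $\K_\Lambda\cong\prod\U(n_i)$ be the centralizer of $\Lambda$, which acts on $\cX^\C$. We denote by $\cT^\C_\star$ the Hermitian isospectral manifold of the same shape and some simple spectrum, and by $P(\,\cdot\,;t)$ the Poincar\'e polynomial.

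\begin{theorem}\label{thm:twin} The spaces $\cT^\C$, $\cX^\C$ and $\cT_\star^\C$ are related as follows.
\begin{enumerate}
\item There is a ring isomorphism $H^*_\TT(\cT^\C;\Z)\cong H^*_{\K_\Lambda}(\cX^\C;\Z)$.
\item $\displaystyle P(\cX^\C;t)=P(\cT^\C;t)\prod_{i=1}^c\prod_{l=1}^{n_i}\frac{1-t^{2l}}{1-t^2}$.
\item The ring $H^*(\cT^\C;\Q)$ is isomorphic to the ring of invariants of the Young subgroup $S_{n_1}\times\cdots\times S_{n_c}$ in $H^*(\cT_\star^\C;\Q)$, for the action described in the proof.
\end{enumerate}
\end{theorem}
\begin{proof}
The groups $\K_\Lambda$ and $\TT$ act freely, on the left and on the right, on
\[\cZ^\C=\{Q\in\U(n)\,|\,Q^*\Lambda Q\in\rH\}.\]
The quotients are $\cT^\C$ and $\cX^\C$. So both sides of (1) equal $H^*_{\K_\Lambda\times\TT}(\cZ^\C;\Z)$.

The odd cohomology of $\cT^\C$ vanishes by Theorem \ref{thm:betti}. That of $\cX^\C$ vanishes because $\cX^\C$ is paved by complex affine spaces \cite{Ty}. Rationally, both sides of (1) are therefore free modules over the cohomology of the respective classifying spaces. Comparing their Poincar\'e series gives (2).

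By the same freeness and the Chang--Skjelbred lemma \cite{CS}, $H^*_\TT(\cT^\C;\Q)$ injects into the equivariant cohomology of the fixed points. Its image is that of the equivariant cohomology of the union of the orbits of dimension at most one. This union consists of the matrices with at most one non-zero entry below the diagonal. It is a union of $2$-spheres, each joining an ordering $w$ to the ordering $w(ij)$ obtained by exchanging two different entries in positions $j<i\leq h(j)$. Therefore
\[H^*_\TT(\cT^\C;\Q)=\{p:\cS\to\Q[x_1,\dots,x_n]\ |\ p(w)\equiv p(w(ij))\bmod(x_i-x_j)\},\]
where the congruences run over all $w$ and all $j<i\leq h(j)$. For simple spectrum the symmetric group acts $\Q[x]$-linearly on this ring by permuting the eigenvalues. The invariants of the Young subgroup are the functions that factor through the orderings of the multiset, and they form the ring above for $\Lambda$. Ordinary cohomology is obtained by setting $x=0$, which commutes with taking invariants over $\Q$. This proves (3).
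\end{proof}

\begin{remark} For simple spectrum, items (1) and (2) are due to Ayzenberg and Buchstaber \cite{AB}, and the representation in (3) is the one identified by Masuda and Sato \cite{MS} with a unicellular LLT polynomial. Factorizations of Poincar\'e polynomials of Hessenberg varieties of parabolic type appear in \cite{PT}.
\end{remark}

\begin{thebibliography}{HMW}

\bibitem[AB]{AB} A. Ayzenberg and V. Buchstaber, \emph{Manifolds of isospectral matrices and Hessenberg varieties}, Int. Math. Res. Not. IMRN (2021), no. 21, 16671--16692.

\bibitem[Bo]{Bo} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953), 115--207.

\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CS]{CS} T. Chang and T. Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. 100 (1974), 307--321.

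\bibitem[CP]{CP} S. Choi and H. Park, \emph{On the cohomology and their torsion of real toric objects}, Forum Math. 29 (2017), 543--553.

\bibitem[Da]{Da} M. W. Davis, \emph{Some aspherical manifolds}, Duke Math. J. 55 (1987), 105--139.

\bibitem[DP]{DP} F. De Mari and M. Pedroni, \emph{Toda flows and real Hessenberg manifolds}, J. Geom. Anal. 9 (1999), 607--625.

\bibitem[DPS]{DPS} F. De Mari, C. Procesi and M. A. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. 332 (1992), 529--534.

\bibitem[FM]{FM} A. Faulkner Valiente and M. Miller Eismeier, \emph{A Lefschetz decomposition over $\Z$, and applications}, arXiv:2507.00844.

\bibitem[HMW]{HMW} T. Hudson, \'A. K. Matszangosz and M. Wendt, \emph{Chow--Witt rings and topology of flag varieties}, J. Topol. 17 (2024); arXiv:2302.11003.

\bibitem[LP]{LP} S. T. Lee and J. A. Packer, \emph{The cohomology of the integer Heisenberg groups}, J. Algebra 184 (1996), 230--250.

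\bibitem[MT]{MT} D. Mart\'inez Torres, \emph{The topology of tridiagonal isospectral sets}, arXiv:2609.05733.

\bibitem[MS]{MS} M. Masuda and T. Sato, \emph{Unicellular LLT polynomials and twins of regular semisimple Hessenberg varieties}, Int. Math. Res. Not. IMRN (2024).

\bibitem[MiT]{MiT} M. Mimura and H. Toda, \emph{Topology of Lie groups, I and II}, Transl. Math. Monogr. 91, Amer. Math. Soc., 1991.

\bibitem[PT]{PT} M. Precup and J. Tymoczko, \emph{Hessenberg varieties of parabolic type}, Geom. Dedicata 214 (2021).

\bibitem[To]{To} C. Tomei, \emph{The topology of isospectral manifolds of tridiagonal matrices}, Duke Math. J. 51 (1984), 981--996.

\bibitem[Ty]{Ty} J. Tymoczko, \emph{Linear conditions imposed on flag varieties}, Amer. J. Math. 128 (2006), 1587--1604.

\end{thebibliography}

\end{document}
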